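# Compatible flat metrics without the nonsingularity assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mokhov described the flat pencils of metrics with distinct eigenvalues and constructed such pencils by dressing. We describe and integrate, in every dimension and signature, all analytic flat pencils with one Jordan block for each eigenvalue, including at points where eigenvalues collide. They are freely parametrised by $n^2$ functions of one variable. Each is recovered from these functions by one linear ODE and one linear integral equation. We deduce that every analytic gl-regular Nijenhuis operator comes from a flat pencil, and we find all such pencils. For pencils of arbitrary algebraic type we prove a reconstruction theorem and a splitting theorem. The latter gives a geometric description of smooth Riemannian flat pencils with arbitrary constant multiplicities.

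## 1. Introduction

Let $g$ be a pseudo-Riemannian metric on an $n$-manifold and let $L$ be a $g$-self-adjoint operator field. We call $(g,L)$ a *flat pencil* if $g_2=g^{-1}$ and $g_1=Lg^{-1}$ are compatible flat metrics. This means that each nondegenerate constant linear combination of $g_1,g_2$ is flat, and that its symbols $\Gamma^{ij}_k=g^{is}\Gamma^j_{sk}$ are the same combination of the symbols of $g_1,g_2$. The property is invariant under $L\mapsto L+\mathrm{const}$, so we also allow $L$ to be degenerate. Flat pencils are the same as compatible pairs of Dubrovin–Novikov brackets.

The pencil is *nonsingular* if $L$ has $n$ distinct eigenvalues. It is *gl-regular* if $L$ has a cyclic vector, that is, one Jordan block for each eigenvalue. The Jordan type may change near a gl-regular point.

### Previous results

- Dubrovin [D, Appendix D] wrote the flat pencil condition as an overdetermined nonlinear system for a vector field.
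- Mokhov [M1, Theorems 2.5 and 5.1] showed that nonsingular pencils are diagonalisable and are governed by a reduction of the Lamé equations. He constructed solutions by Zakharov's dressing method. It is not shown there that the dressing gives every solution.
- Ferapontov [F] found a Lax pair for the nonsingular case. Nonsingular pencils with nonconstant eigenvalues depend on $n^2$ functions of one variable [F], [DLZ, Appendix]. See the survey [M2].
- Beyond the nonsingular case, special classes are known. They include two-component pencils (see [M1, §6]), pencils linear in flat coordinates [BN], pencils of Frobenius manifolds [D], and pencils coming from geodesically equivalent metrics [BKM3].
- Bolsinov, Konyaev and Matveev [BKM2] described all analytic gl-regular Nijenhuis operators, with no metric present.

To my knowledge, all previous general descriptions in arbitrary dimension assume distinct eigenvalues.

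### What is new

1. Theorem A and Corollary A′ give free data and a complete linearisation for all analytic gl-regular pencils. For any algebraic type, Theorem A reduces the problem from $n$ to $r$ independent variables, where $r$ is the largest geometric multiplicity of an eigenvalue.
2. Theorem B finds all analytic flat pencils with a prescribed gl-regular Nijenhuis operator and shows that they always exist.
3. Theorem C splits any smooth flat pencil into independent data attached to the parts of its spectrum.
4. Theorem D describes Riemannian flat pencils with multiple eigenvalues. Corollary D′ shows that arbitrary functions of $r$ variables do occur, and that Mokhov's diagonal form can fail even for positive definite metrics.

All results are local. Theorems A and B are real analytic, and Theorems C and D are $C^\infty$. When $r\ge2$ the data satisfy explicit constraints, which I do not solve in general.

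Two ideas are borrowed. The substitution $s\mapsto\sum t_a\lambda^a$ followed by Birkhoff factorisation comes from Ward's twistor construction [W], [MW]. A related substitution for characteristic polynomials appears in [BKM2, Theorem 1.2]. The use of several contours in Theorem C follows Krichever's nonlinear d'Alembert formula [K].

## 2. Statements

Let $V=\mathbb R^n$ carry a nondegenerate symmetric form $\eta=\langle\,,\rangle$. The adjoint is denoted by $^*$ and is extended complex-linearly. For a vector $v$ we write $v^*=\langle v,\cdot\rangle$. Flat coordinates of $g$ turn any germ of a flat pencil into a pencil *on* $(V,0)$, meaning one with $g=\eta$. These coordinates are unique up to $O(V)$.

Consider a germ of a map $Z=(A\;\;x)$ from a manifold with base point $0$ to $\operatorname{End}V\times V$. We view $Z$ as an $n\times(n+1)$ matrix and always write
$$L=A+A^*,\qquad \Lambda=L(0),\qquad R=(L-\lambda)^{-1}.$$
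For an $n\times(n+1)$ matrix $Y$, let $[Y]$ be the square matrix obtained by appending a zero row.

We call $Z$ *integral* if
$$dA^*\wedge R\,dZ=0\qquad\text{for all }\lambda\notin\operatorname{spec}L. \tag{1}$$
This is the vanishing of a 2-form, so **every map of a curve is integral**.

A *potential* is a germ $A:(V,0)\to\operatorname{End}V$ such that $x\mapsto(A(x)\;\;x)$ is integral. By Lemma 1 below, the flat pencils on $(V,0)$ are exactly the fields $L=A+A^*$ with $A$ a potential. Each pencil has a unique *normalised* potential, that is, one with $A(0)=\Lambda/2$.

**Theorem A.** *Let $x_0:(\mathbb R^r,0)\to(V,0)$ be an analytic embedding with tangent space $T$ at $0$. Let $A_0:(\mathbb R^r,0)\to\operatorname{End}V$ be analytic. Put $L_0=A_0+A_0^*$ and $\Lambda=L_0(0)$, and assume*
$$T+\Lambda T+\dots+\Lambda^{n-1}T=V. \tag{2}$$
*An analytic potential $A$ with $A\circ x_0=A_0$ exists if and only if $Z_0=(A_0\;\;x_0)$ is integral. For $r=1$ this is no condition. The potential is unique and is computed as follows.*

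1. *Fix $\rho$ larger than the spectral radius of $\Lambda$. For small $s\in\mathbb C^r$ and $|\lambda|\ge\rho$, solve the linear system*
$$dG_0=G_0\,[(L_0-\lambda)^{-1}dZ_0],\qquad G_0(0,\lambda)=I.$$

2. *For small $t=(t_0,\dots,t_{n-1})\in(\mathbb R^r)^n$ put*
$$J(t,\lambda)=G_0(t_0+\lambda t_1+\dots+\lambda^{n-1}t_{n-1},\lambda),\qquad|\lambda|=\rho.$$
*Solve the linear integral equation*
$$K(t,\lambda)+\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{(I+K(t,\zeta))\,(J(t,\zeta)-I)}{\lambda-\zeta}\,d\zeta=0,\qquad|\lambda|>\rho, \tag{3}$$
*where $K(t,\zeta)$ is the exterior boundary value. Its Neumann series converges.*

3. *Define $Z(t)=(\tilde A(t)\;\;x(t))$ by $[Z(t)-Z_0(0)]=\lim_{\lambda\to\infty}\lambda K(t,\lambda)$.*

*Then $t\mapsto x(t)$ is a submersion and $A(x(t))=\tilde A(t)$. For $r=1$, the $t_a$ are coordinates with $L\partial_{t_a}=\partial_{t_{a+1}}$ for $a\le n-2$, and $x_0$ is the $t_0$-axis.*

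By the rational canonical form, a subspace $T$ satisfying (2) exists with $r$ equal to the largest geometric multiplicity of an eigenvalue of $\Lambda$. So every analytic flat pencil arises from Theorem A with that value of $r$.

**Corollary A′.**

(i) *Fix $\xi\in V$. The restriction $A_0(s)=A(s\xi)$ of the normalised potential is a bijection between*

- *analytic flat pencils on $(V,0)$ for which $\xi$ is a cyclic vector of $L(0)$, and*
- *analytic germs $A_0:(\mathbb R,0)\to\operatorname{End}V$ for which $A_0(0)$ is self-adjoint with cyclic vector $\xi$.*

(ii) *Every analytic gl-regular flat pencil is the member $\varepsilon=0$ of an analytic family of flat pencils that are nonsingular at the base point for small $\varepsilon\neq0$.*

In the next theorem $L$ is given and $g$ is unknown. Invertibility of $L$ can be arranged by adding a constant.

**Theorem B.** *Let $L$ be an invertible analytic gl-regular Nijenhuis operator on a germ $(M,p)$. Let $\gamma$ be an analytic curve with $\gamma(0)=p$ and with $\dot\gamma(0)$ cyclic for $L(p)$. Consider analytic triples $(h,\nabla,\tilde\nabla)$ on the bundle $\gamma^*TM$, where*

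- *$h$ is a nondegenerate bundle metric for which $L$ is self-adjoint,*
- *$\nabla$ is a connection preserving $h$,*
- *$\tilde\nabla$ is a connection preserving $h(L^{-1}\cdot,\cdot)$.*

*For each triple there is exactly one germ of an analytic metric $g$ such that $(g,L)$ is a flat pencil, $g|_\gamma=h$, and the Levi-Civita connections of $g$ and $g(L^{-1}\cdot,\cdot)$ induce $\nabla$ and $\tilde\nabla$. Triples always exist, and they are parametrised by $n^2$ functions of one variable.*

Now fix any self-adjoint $\Lambda$ and a partition $\operatorname{spec}\Lambda=\sigma_1\sqcup\dots\sqcup\sigma_k$ into conjugation-invariant sets. For $L$ near $\Lambda$, let $\pi_j(L)$ be the spectral projector for the eigenvalues near $\sigma_j$. Put $V_j=\operatorname{im}\pi_j(\Lambda)$.

A *$j$-datum* is a germ of a smooth submanifold $\Sigma_j\subset V$ with $T_0\Sigma_j=V_j$, together with an integral map $Z_j=(A_j\;\;x|_{\Sigma_j})$ such that
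$$A_j(0)=\Lambda/2,\qquad \pi_j(A_j+A_j^*)\,dZ_j=dZ_j .$$

**Theorem C.** *Restrict the normalised potential to the leaves through $0$ of the distributions $\operatorname{im}\pi_j(L)$. This gives a bijection between smooth flat pencils on $(V,0)$ with $L(0)=\Lambda$ and tuples consisting of one $j$-datum for each $j$. In particular, there are no compatibility conditions between different $j$. The inverse map is computed by linear ODEs and a linear integral equation.*

When $g$ is positive definite, the multiplicities of the eigenvalues are locally constant on an open dense set. There the data become geometric.

**Theorem D.** *Let $\eta$ be positive definite, and let $\Lambda$ have eigenspaces $V_1,\dots,V_k$ with distinct eigenvalues $\mu_1,\dots,\mu_k$. Smooth flat pencils on $(V,0)$ with $L(0)=\Lambda$ and constant multiplicities correspond bijectively to the following choices, made independently for each $j$.*

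- *If $\dim V_j=1$: any germ of a curve $\Sigma_j$ tangent to $V_j$ at $0$, and any function $\mu$ on it with $\mu(0)=\mu_j$.*
- *If $\dim V_j\ge2$: a germ of a submanifold $\Sigma_j$ with $T_0\Sigma_j=V_j$ and flat normal bundle, such that*
$$\sum_l(\mu_j-\kappa_l)\,S_lX\wedge S_lY=0\qquad\text{for all tangent }X,Y. \tag{4}$$
*Here $S_l$ are the shape operators of a parallel orthonormal normal frame $\nu_l$ with $\Lambda\nu_l(0)=\kappa_l\nu_l(0)$.*

*The $\Sigma_j$ are the leaves through $0$ of the eigendistributions, and $\mu$ is the corresponding eigenvalue. Multiple eigenvalues are constant.*

**Corollary D′.** *For each $r\ge2$ there is a family of Riemannian flat pencils in dimension $r+2$, with constant eigenvalues of multiplicities $(r,1,1)$, that depends on an arbitrary function of $r$ variables. In dimension $5$ there are two compatible positive definite flat metrics with constant eigenvalues that are not simultaneously diagonal in any coordinates near the base point.*

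Besides standard analysis and submanifold theory, we use three published facts.

- **(F1)** The operator $L$ of a flat pencil is Nijenhuis [M1, Theorem 2.4].
- **(F2)** Let $L$ be a smooth Nijenhuis operator whose spectrum at a point is partitioned as above. Then there are local coordinates $(u_1,\dots,u_k)$, with each $u_j$ a group of variables, in which $L=\bigoplus_jL^{(j)}(u_j)$ and the $j$-th block corresponds to $\sigma_j$ [BKM1, Splitting Theorem].
- **(F3)** An analytic gl-regular Nijenhuis operator has local *companion coordinates* $t_0,\dots,t_{n-1}$, meaning that $L\partial_{t_a}=\partial_{t_{a+1}}$ for $a\le n-2$ [BKM2, Theorem 1.1].

The proof of Theorem A uses none of them.

## 3. Potentials and frames

The first lemma is Dubrovin's criterion in matrix form: $A^*$ is the Jacobian of his vector field.

**Lemma 1.** *A self-adjoint field $L$ on $(V,0)$ is a flat pencil if and only if $L=A+A^*$ for a potential $A$. The potential is unique up to a constant skew-adjoint operator. The Levi-Civita connection of $\langle R\,\cdot,\cdot\rangle$ is $d-dA^*R$. Moreover, $Z=(A\;\;x)$ satisfies*
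$$\partial_{LX}Z=L\,\partial_XZ\qquad\text{for every tangent vector }X. \tag{5}$$

*Proof.* The covariant form of $g_1-\lambda g_2$ is $\langle R\,\cdot,\cdot\rangle$. Let $d+\Gamma_\lambda$ be its Levi-Civita connection. Its contravariant symbols are the entries of $\Gamma_\lambda(L-\lambda)\eta^{-1}$, and those of $g_2$ vanish. So the linearity condition on the symbols says that $\Gamma_\lambda=-\omega R$ for a matrix 1-form $\omega$ independent of $\lambda$.

Since $dR=-R\,dL\,R$, a connection $d-\omega R$ preserves $\langle R\,\cdot,\cdot\rangle$ exactly when $dL=\omega+\omega^*$. It is torsion free exactly when $\omega\wedge R\,dx=0$. If $dL=\omega+\omega^*$, its curvature is
$$-d\omega\,R-\omega\wedge R(\omega+\omega^*)R+\omega\wedge R\,\omega R=-(d\omega+\omega\wedge R\,\omega^*)R .$$
Letting $\lambda\to\infty$, we see that this vanishes for all $\lambda$ exactly when $d\omega=0$ and $\omega\wedge R\,\omega^*=0$.

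Write $\omega=dA^*$, choosing the constant so that $L=A+A^*$. The remaining conditions are exactly (1). This proves everything except (5).

Expanding (1) at $\lambda=\infty$ gives $dA^*\wedge dx=0$ and $dA^*\wedge L\,dx=0$. The first identity says that $B(X,Y)=(\partial_XA)^*Y$ is symmetric. The second then gives $B(X,LY)=B(Y,LX)=B(LX,Y)$. Thus $(\partial_XA)^*L=(\partial_{LX}A)^*$, which is (5) for $A$. For $x$, (5) is trivial. ∎

For any map $Z$ put $\Omega=[R\,dZ]$. Then
$$d\Omega+\Omega\wedge\Omega=[-R(dA+dA^*)\wedge R\,dZ+R\,dA\wedge R\,dZ]=-[R\,dA^*\wedge R\,dZ]. \tag{6}$$
So $Z$ is integral exactly when the system $dG=G\Omega$, $G(0)=I$ is solvable. We call its solution the *frame* of $Z$. The frame is holomorphic in $\lambda$ outside a small neighbourhood of $\operatorname{spec}\Lambda$, and
$$G=I-\lambda^{-1}[Z-Z(0)]+O(\lambda^{-2}). \tag{7}$$

Call a matrix *affine* if it has the form $G=\begin{pmatrix}\Phi&w\\0&1\end{pmatrix}$, and write $\hat G=(\Phi\;\;w)$. Frames are affine. For a family of affine matrices define a function and a 1-form by
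$$P(G)=\Phi^*(\Lambda-\lambda)\Phi,\qquad \Theta(G)=\Phi^*(\Lambda-\lambda)\,d\hat G .$$
The differential $d$ never acts on $\lambda$. If $H$ is affine with upper left block $\psi$, the product rule gives
$$P(GH)=\psi^*P(G)\psi,\qquad\Theta(GH)=\psi^*\bigl(\Theta(G)H+P(G)\,d\hat H\bigr). \tag{8}$$

**Lemma 2.** *The frame of an integral map satisfies $P(G)=L-\lambda$ and $\Theta(G)=dZ$.*

*Proof.* We have $d\hat G=\Phi R\,dZ$. Hence
$$d(\Phi R\Phi^*)=\Phi R\,(dA-dL+dA^*)\,R\Phi^*=0.$$
So $\Phi R\Phi^*=(\Lambda-\lambda)^{-1}$, which is the first identity. Then $\Theta(G)=P(G)R\,dZ=dZ$. ∎

## 4. The factorisation lemma

Let $D\supset\operatorname{spec}\Lambda$ be a conjugation-invariant finite union of open discs with disjoint closures. Let $\mathcal B$ be the Banach algebra of functions on $\partial D$ that are Hölder of exponent $1/2$. It has two closed subalgebras:

- $\mathcal B_+$, the functions that extend holomorphically to $D$;
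- $\mathcal B_-$, the functions that extend holomorphically to the exterior of $D$ and vanish at $\infty$.

By the Plemelj–Privalov theorem, $\mathcal B=\mathcal B_+\oplus\mathcal B_-$. The bounded projector onto $\mathcal B_-$ is given in the exterior by
$$\Pi_-f(\lambda)=\frac1{2\pi i}\oint_{\partial D}\frac{f(\zeta)\,d\zeta}{\lambda-\zeta}.$$
We use the same notation for matrix functions.

Consider the map $(a_-,a_+)\mapsto(I+a_-)(I+a_+)$, where $a_\pm\in\mathcal B_\pm$ have zero last row. Its derivative at $0$ is an isomorphism. By the inverse function theorem, each affine $J$ near $I$ has a unique factorisation
$$J=GH,\qquad G-I\in\mathcal B_-,\qquad H^{\pm1}\in\mathcal B_+, \tag{9}$$
with $G,H$ affine and near $I$. The factors depend analytically on $J$. Call $J$ *real* if $J(\bar\lambda)=\overline{J(\lambda)}$. By uniqueness, the factors of a real $J$ are real.

Put $G^{-1}=I+K$. The condition $(I+K)J\in\mathcal B_+$ reads
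$$K+\Pi_-\bigl((I+K)(J-I)\bigr)=0.$$
This is equation (3) on the contour $\partial D$. For $J$ near $I$ it has a unique solution in $\mathcal B_-$, given by the Neumann series.

**Lemma 3.** *Let $J(t)$ be a germ of a smooth family of real affine matrices over $\mathcal B$. Assume that $J(0)=I$, and that $P(J)$ and the coefficients of $\Theta(J)$ lie in $\mathcal B_+$. Factorise $J=GH$ as in (9). Choose a real $Z(0)$ with $A(0)+A(0)^*=\Lambda$, and define $Z(t)$ by (7). Then $Z$ is real and integral, and $G$ is its frame.*

*Proof.* The map $Z$ is real because $G$ is. Applying (8) to $G=JH^{-1}$ shows that $P(G)$ and $\Theta(G)$ lie in $\mathcal B_+$.

Both also extend holomorphically to the finite part of the exterior of $D$. With $a=A-A(0)$, formula (7) gives
$$P(G)=-\lambda+\Lambda+a+a^*+O(\lambda^{-1})=L-\lambda+O(\lambda^{-1}),$$
$$\Theta(G)=dZ+O(\lambda^{-1}).$$
Thus $P(G)-(L-\lambda)$ and $\Theta(G)-dZ$ lie in $\mathcal B_+\cap\mathcal B_-=0$. It follows that
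$$\Phi^{-1}d\hat G=P(G)^{-1}\Theta(G)=R\,dZ,$$
that is, $G^{-1}dG=\Omega$. By (6), identity (1) holds for $\lambda\in\partial D$. It is rational in $\lambda$, so it holds for all $\lambda\notin\operatorname{spec}L$. ∎

## 5. Proof of Theorem A and Corollary A′

We shall use the following elementary principle.

**(U)** An analytic solution of an analytic system $\partial_{y_j}f=F_j(s,y,f,\partial_sf)$, with one equation for each $y_j$, is determined by $f|_{y=0}$.

Indeed, all its Taylor coefficients are determined by induction on the number of $y$-derivatives.

**Necessity.** The pull-back of an integral map is integral.

**Existence.** Let $Z_0$ be integral and extend it holomorphically to small $s\in\mathbb C^r$. Then $G_0$ is its frame. Take $D=\{|\lambda|<\rho\}$ and put $\tau=\sum_a\lambda^at_a$, so that $J=G_0(\tau,\lambda)$. This is an analytic family of real affine matrices with $J(0)=I$. By Lemma 2,
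$$P(J)=L_0(\tau)-\lambda,\qquad\Theta(J)=\sum_{a,i}\lambda^a\,\frac{\partial Z_0}{\partial s^i}(\tau)\,dt^i_a .$$
For small $t$, both are holomorphic in $\lambda$ near $\bar D$. Lemma 3, with $Z(0)=Z_0(0)$, gives an analytic integral map $Z(t)=(\tilde A(t)\;\;x(t))$. It is the map defined in step 3 of the theorem.

For $t=(s,0,\dots,0)$ we have $J-I\in\mathcal B_-$. So $G=G_0$ there, and
$$Z(s,0,\dots,0)=Z_0(s). \tag{10}$$

Write $\partial_{a,i}=\partial/\partial t_a^i$. For $a\le n-2$, the operator $\mathcal D=\partial_{a+1,i}-\lambda\partial_{a,i}$ annihilates $\tau$, and hence $J$. Therefore $G^{-1}\mathcal DG=-(\mathcal DH)H^{-1}\in\mathcal B_+$. On the other hand,
$$G^{-1}\mathcal DG=[R(\partial_{a+1,i}Z-L\,\partial_{a,i}Z)]+[\partial_{a,i}Z].$$
The first term lies in $\mathcal B_-$ and the second in $\mathcal B_+$. So the first term vanishes:
$$\partial_{a+1,i}Z=L\,\partial_{a,i}Z. \tag{11}$$
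In particular $\partial_{a,i}x(0)=\Lambda^a\partial_{s^i}x_0(0)$. By (2), $x(t)$ is a submersion.

The leading term of (1) at infinity is $d\tilde A^*\wedge dx=0$. If $dx(Y)=0$, it gives $(\partial_Y\tilde A)^*dx(X)=0$ for all $X$, so $\partial_Y\tilde A=0$. Hence $\tilde A=A\circ x$ for an analytic germ $A$ on $V$.

Pull-back of forms by a submersion is injective, so $A$ is a potential. By (10), $A\circ x_0=A_0$. For $r=1$, the last assertion of the theorem follows from (10) and (11).

**Uniqueness.** Choose analytic coordinates $(s,y)$ on $V$ with $x(s,0)=x_0(s)$. By (2), some $n$ of the vectors $(A+A^*)^a\partial_{s^i}x$ form a basis whenever $(s,y,A)$ is near $(0,0,A_0(0))$. Expand in this basis:
$$\partial_{y_j}x=\sum c_j^{ai}(s,y,A)\,(A+A^*)^a\partial_{s^i}x .$$
The coefficients $c_j^{ai}$ are fixed analytic functions of $(s,y,A)$. By (5), every potential extending $A_0$ satisfies
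$$\partial_{y_j}A=\sum c_j^{ai}(s,y,A)\,(A+A^*)^a\partial_{s^i}A .$$
Now apply (U). ∎

**Proof of Corollary A′.** Part (i) is Theorem A with $x_0(s)=s\xi$.

For (ii), choose a cyclic vector $\xi$ of $\Lambda$. Let $E$ be diagonal with distinct entries in an orthogonal basis of $V$. Replace $A_0$ by $A_0+\varepsilon(E-\Lambda)/2$. The vector $\xi$ remains cyclic for small $\varepsilon$, and every step of Theorem A is analytic in $\varepsilon$.

The new value of $L(0)$ is $(1-\varepsilon)\Lambda+\varepsilon E$. Its discriminant is a polynomial in $\varepsilon$ that is nonzero at $\varepsilon=1$. It is therefore nonzero for all small $\varepsilon\ne0$. ∎

## 6. Proof of Theorem B

**The triples.** Each fibre of $\gamma^*TM$ equals $\mathbb R[L]\dot\gamma$. So the symmetric forms for which $L$ is self-adjoint are exactly
$$h(q_1(L)\dot\gamma,q_2(L)\dot\gamma)=\theta(q_1(L)q_2(L)\dot\gamma),$$
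where $q_1,q_2$ are polynomials and $\theta$ is an arbitrary covector field along $\gamma$.

Nondegeneracy is an open condition on $\theta(0)$. It holds if $\theta(L^a\dot\gamma)=\delta_{a,n-1}$ for $0\le a\le n-1$, because the Gram matrix is then anti-triangular with ones on the antidiagonal.

A metric connection over a curve is given by $n(n-1)/2$ arbitrary functions. So triples exist and depend on $n+2\cdot n(n-1)/2=n^2$ functions.

**From a triple to Cauchy data.** Put $(V,\eta)=(T_pM,h(0))$ and trivialise $\gamma^*TM$ by $\nabla$-parallel transport. In this trivialisation:

- $L$ becomes a self-adjoint operator $L_0(s)$;
- $\dot\gamma$ becomes $x_0'(s)$ for a unique curve $x_0$ with $x_0(0)=0$;
- $\tilde\nabla$ becomes $d/ds+C(s)$.

The condition that $\tilde\nabla$ preserves $\langle L_0^{-1}\cdot,\cdot\rangle$ reads $L_0'=-CL_0-L_0C^*$. Define $A_0$ by
$$(A_0^*)'=-CL_0,\qquad A_0(0)=L_0(0)/2. \tag{12}$$
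Then $A_0+A_0^*=L_0$.

Suppose the triple comes from a flat pencil $(g,L)$. Let $x:(M,p)\to(V,0)$ be the flat chart of $g$ with $dx_p=\mathrm{id}$. By Lemma 1 with $\lambda=0$, the restrictions to $\gamma$ of $x$ and of the normalised potential are $x_0$ and $A_0$.

**Uniqueness.** By Theorem A, the triple determines the operator field $\tilde L=x_*L$ on $V$. Choose analytic coordinates $(s,y)$ on $M$ in which $\gamma(s)=(s,0)$, and write $\partial_{y_j}=\sum_ac_{ja}(s,y)L^a\partial_s$. Then
$$\partial_{y_j}x=\sum_ac_{ja}\,\tilde L(x)^a\,\partial_sx,\qquad x(s,0)=x_0(s).$$
By (U), the triple determines $x$. It therefore determines $g$, which is the pull-back of $\eta$ by $x$.

**Existence when $\gamma$ is the $t_0$-axis of companion coordinates.** Apply Theorem A to $(A_0\;\;x_0)$. It gives a flat pencil on $V$ together with companion coordinates $t$. Identify these with the companion coordinates on $M$. We obtain a flat pencil $(g,\tilde L)$ on $M$, and $\tilde L$ is Nijenhuis by (F1). We claim that $\tilde L=L$.

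An operator in companion form is determined by the column $c=L\partial_{t_{n-1}}$. Up to sign, the entries of $c$ are the coefficients of the characteristic polynomial. For $a\le n-2$, the Nijenhuis torsion on the pair $(\partial_{t_a},\partial_{t_{n-1}})$ equals $\partial_{t_{a+1}}c-L\,\partial_{t_a}c$. So the last columns of both $L$ and $\tilde L$ solve
$$\partial_{t_a}c=L(c)^a\,\partial_{t_0}c,\qquad 1\le a\le n-1,$$
where $L(c)$ is the companion matrix with last column $c$. On the axis, both operators have the characteristic polynomial of $L_0(s)$. By (U), $\tilde L=L$.

On the axis $dx(\partial_{t_a})=L_0^ax_0'$, so $dx$ coincides with our trivialisation of $\gamma^*TM$. Hence $g$ induces $h$ and $\nabla$. By Lemma 1 and (12), the metric $g(L^{-1}\cdot,\cdot)$ induces $\tilde\nabla$.

**Existence in general.** By (F3) and the case just proved, $L$ belongs to at least one analytic flat pencil. Apply Theorem A to the restriction of its potential to $\gamma$. By the uniqueness part, the construction returns the same pencil, now with companion coordinates whose $t_0$-axis is $\gamma$. So the previous case covers every $\gamma$. ∎

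## 7. Proof of Theorem C

Let $D_j$ be the union of small discs of equal radius around the points of $\sigma_j$, and let $D=\bigcup_jD_j$. For $L$ near $\Lambda$, the function $R\,\pi_j(L)$ is holomorphic in $\lambda$ on a neighbourhood of the complement of $D_j$.

**The restriction is well defined.** By (F1) and (F2), a flat pencil has coordinates $(u_1,\dots,u_k)$ in which the vectors $\partial_{u_j}$ span $\operatorname{im}\pi_j(L)$. At each point $\pi_j(L)$ is a real polynomial in $L$. So (5) gives
$$\pi_j(L)\,\partial_{u_j}Z=\partial_{u_j}Z. \tag{13}$$
Thus the restriction of $Z$ to the $j$-th leaf is a $j$-datum.

**Surjectivity.** Let $G_j$ be the frame of the given $j$-datum. For $u=(u_1,\dots,u_k)\in\prod_j\Sigma_j$ put
$$J(u,\lambda)=G_j(u_j,\lambda)\qquad\text{for }\lambda\in\partial D_j. \tag{14}$$
By Lemma 2, on $\partial D_j$ we have $P(J)=A_j+A_j^*-\lambda$ and $\Theta(J)=dZ_j$. So Lemma 3 applies. It gives an integral map $Z(u)$ with $Z(0)=(\Lambda/2\;\;0)$.

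Since $R\,dZ_j=R\,\pi_j\,dZ_j$, the frame $G_j$ is holomorphic and invertible outside $D_j$. Suppose $u_i=0$ for all $i\ne j$. Then the factorisation (9) is
$$G=G_j,\qquad H=I\ \text{ on }D_j,\qquad H=G_j^{-1}\ \text{ on }D_i\quad(i\ne j).$$
So $Z$ restricts to $Z_j$ on the $j$-th factor.

In particular, $dx(0)$ is the isomorphism $\bigoplus_jV_j\to V$. Hence $Z$ defines a normalised potential that extends every $A_j$. Each $\Sigma_j$ is tangent to $\operatorname{im}\pi_j(L)$ and has the same dimension, so it is the leaf through $0$.

**Injectivity.** Take a flat pencil with frame $G$. Use the coordinates $u$ from (F2) to identify its domain with the product of the leaves through $0$. Define $J$ by (14), and put $F=J^{-1}G$.

For $\lambda\in\partial D_j$ we have $F=I$ on the $j$-th leaf. By (13),
$$\partial_{u_i}F=F\,[R\,\pi_i(L)\,\partial_{u_i}Z]\qquad(i\neq j).$$
The coefficients of this linear system are holomorphic in $\lambda$ near $\bar D_j$. Integrating from the $j$-th leaf with $u_j$ fixed shows that $F^{\pm1}$ extend holomorphically to $D_j$.

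So $J=GF^{-1}$ is the factorisation (9). The data therefore determine $G(u)$, then $Z(u)$ by (7), and so the pencil. ∎

## 8. Proof of Theorem D and Corollary D′

Apply Theorem C with $\sigma_j=\{\mu_j\}$. By (F2), the eigenvalues near $\mu_j$ depend only on $u_j$. So the multiplicities are constant exactly when, along each $\Sigma_j$, the operator $L$ acts on $T\Sigma_j$ as a scalar function $\mu$. It remains to classify the $j$-data with this property.

Drop the index $j$ from $\Sigma_j$ and $A_j$. Let $m=\dim\Sigma$, let $\pi$ be the orthogonal projector onto $T\Sigma$, and put $\omega=dA^*$. Since $R\,dZ=(\mu-\lambda)^{-1}dZ$, such a datum amounts to a self-adjoint field $L$ along $\Sigma$, with $L(0)=\Lambda$ and $L\pi=\mu\pi$, and a 1-form $\omega$ satisfying
$$\omega=\omega\pi,\qquad dL=\omega+\omega^*,\qquad\omega\wedge dx=0,\qquad\omega\wedge\omega^*=0,\qquad d\omega=0. \tag{15}$$

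**From (15) to the geometric data.** For tangent $X,Y$ put $B(X,Y)=\omega(X)Y$. It is symmetric by the third equation of (15). For $\alpha\in V$ define a symmetric operator $Q_\alpha$ on $T\Sigma$ by
$$\langle Q_\alpha X,Y\rangle=\langle\alpha,B(X,Y)\rangle.$$
Equivalently, $Q_\alpha X=\omega(X)^*\alpha$. The fourth equation of (15) says that all the $Q_\alpha$ commute.

Let $\mathrm{II}$ be the second fundamental form of $\Sigma$ and let $L^\perp$ be the normal block of $L$. Differentiating $LY=\mu Y$ gives
$$(\partial_XL)Y=X(\mu)Y+(\mu-L^\perp)\mathrm{II}(X,Y).$$
So the normal, mixed and tangential blocks of $dL=\omega+\omega^*$ are
$$\nabla^\perp L^\perp=0,\qquad B^\perp=(\mu-L^\perp)\,\mathrm{II}, \tag{16}$$
$$\langle B(X,Y),W\rangle+\langle B(X,W),Y\rangle=X(\mu)\langle Y,W\rangle .$$
Put $v=\operatorname{grad}\mu$. Permuting $X,Y,W$ cyclically in the last equation and using the symmetry of $B$, we get
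$$2Q_W=Wv^*+vW^*-\langle v,W\rangle I\qquad\text{for tangent }W. \tag{17}$$

Suppose $m\ge2$, and take a unit tangent vector $e\perp v$. Then (17) gives $(Q_vQ_e-Q_eQ_v)e=\tfrac12|v|^2v$. So $v=0$ and $\mu=\mu_j$ is constant.

For normal $\nu$, (16) shows that $Q_\nu$ is the shape operator of $(\mu-L^\perp)\nu$. Since $\mu-L^\perp$ is invertible, all shape operators commute. By the Ricci equation, the normal bundle is flat. For $m=1$ it is flat automatically.

Choose a parallel frame $\nu_l$ as in the theorem, so that $d\nu_l(X)=-S_lX$. By (16), $L\nu_l=\kappa_l\nu_l$. Using (16) and (17), we obtain for every $m$
$$L=\mu I-\sum_l(\mu-\kappa_l)\nu_l\nu_l^*,\qquad\omega=\tfrac12\,d\mu\;\pi-\sum_l(\mu-\kappa_l)\,\nu_l\,d\nu_l^* . \tag{18}$$
So $\Sigma$ and $\mu$ determine the datum. For $m\ge2$ we have
$$d\omega=-\sum_l(\mu_j-\kappa_l)\,d\nu_l\wedge d\nu_l^*,$$
and the equation $d\omega=0$ is exactly (4).

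**The converse.** Given the geometric data, define $L$ and $\omega$ by (18), with $\mu=\mu_j$ if $m\ge2$. The first equation of (15) holds because each $d\nu_l$ is tangent. The second follows by differentiating $L$. For $m=1$ the other three are vacuous.

For $m\ge2$, differentiate the identities $\nu_l^*dx=0$ and $\nu_l^*d\nu_{l'}=0$. This gives $d\nu_l^*\wedge dx=0$ and $d\nu_l^*\wedge d\nu_{l'}=0$, and hence the third and fourth equations. The fifth is (4). ∎

**Proof of Corollary D′.** Take Euclidean $V=\mathbb R^{r+2}$ and $\Lambda=\operatorname{diag}(2,\dots,2,3,1)$. For the two simple eigenvalues, choose the coordinate axes with constant $\mu$. For the eigenvalue $2$, choose
$$\Sigma=\Bigl\{\Bigl(y,\ \tfrac{1}{\sqrt2}\varphi(y),\ \tfrac{1}{\sqrt2}\varphi(y)\Bigr):\ y\in\mathbb R^r\Bigr\},$$
where $\varphi$ is any smooth germ with $\varphi(0)=0$ and $d\varphi(0)=0$.

Thus $\Sigma$ is the graph of $\varphi$ in the hyperplane orthogonal to $e=(e_{r+1}-e_{r+2})/\sqrt2$. Let $\nu$ be its unit normal in that hyperplane, with $\nu(0)=(e_{r+1}+e_{r+2})/\sqrt2$. The normal frame $\nu_\pm=(\nu\pm e)/\sqrt2$ is parallel and equals $(e_{r+1},e_{r+2})$ at $0$. Its two shape operators coincide, and their coefficients in (4) are $-1$ and $1$. So (4) holds.

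Theorem D now gives a flat pencil with constant eigenvalues $2,3,1$ for every $\varphi$. Both of its metrics are positive definite. Different $\varphi$ give different pencils on $(V,0)$.

Now let $r=3$ and
$$\varphi=\tfrac12(y_1^2+2y_2^2+3y_3^2)+y_1y_2y_3 .$$
Suppose both metrics are diagonal in some coordinates near $0$. The coordinate fields are then eigenvectors of $L$. Three of them, say $\partial_1,\partial_2,\partial_3$, are tangent to $\Sigma$, and the other two are normal to it.

In orthogonal coordinates, $\Gamma^k_{ij}=0$ for distinct $i,j,k$. Hence the form $b=\langle\mathrm{II},\nu\rangle$ is diagonal, and $(\nabla_{\partial_1}b)(\partial_2,\partial_3)=0$.

In the coordinates $y$, on the other hand, at the origin $b=\operatorname{diag}(1,2,3)$ and $\nabla b$ is the tensor of third derivatives of $\varphi$. So at $0$ the vectors $\partial_1,\partial_2,\partial_3$ lie along the three $y$-axes, in some order. Then $(\nabla_{\partial_1}b)(\partial_2,\partial_3)$ is a nonzero multiple of $\varphi_{y_1y_2y_3}=1$, a contradiction. ∎
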